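\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C} \def\R{\mathbb R} \def\Z{\mathbb Z}
\def\CP{\mathbb{CP}}
\def\cZ{\mathcal Z} \def\cE{\mathcal E} \def\cD{\mathcal D}
\def\cK{\mathcal K} \def\cY{\mathcal Y}
\def\GD{\mathfrak D} \def\GS{\mathfrak S} \def\Gf{\mathfrak f}
\def\e{\varepsilon} \def\del{\partial}
\def\Imag{\operatorname{Im}} \def\Real{\operatorname{Re}}
\def\Int{\operatorname{int}} \def\pr{\operatorname{pr}}

\title{Null completeness and the LeBrun-Mason correspondence\\
for Einstein-Weyl spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

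\begin{document}
\maketitle

\begin{abstract}
We prove that a globally hyperbolic Einstein-Weyl space of signature $(-++)$ with Cauchy surface $S^2$ is null geodesically complete if and only if it is conformally compact. Every complete solution is therefore a space of holomorphic disks in $\CP^1\times\CP^1$, is determined by an orientation-reversing diffeomorphism of $\CP^1$, and has all its space-like geodesics closed. Nothing is assumed about asymptotics or closeness to the model case. We also prove that a closed Cauchy surface of genus at least two forces null incompleteness. As an application, a closed Riemannian surface can serve as time-symmetric data for a complete solution only if it is flat or Zoll.
\end{abstract}

\noindent{\it Mathematics Subject Classifications} (2020): 53C28, 53C50, 53C22, 53C25, 32G10.

\section{Introduction}

The Einstein-Weyl equations in dimension three are solved locally, in the analytic category, by the Hitchin correspondence \cite{Hi}. In the Lorentzian case the following families of global solutions on $S^2\times\R$ have been found:
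\begin{itemize}
\item[(E1)] Nakata's deformations of de Sitter space, obtained from small perturbations of a totally real sphere in $\CP^1\times\CP^1$ \cite{N};
\item[(E2)] the spaces of LeBrun and Mason, obtained from arbitrary orientation-reversing diffeomorphisms of $\CP^1$ \cite{LM09};
\item[(E3)] Honda's spaces, obtained from hyperelliptic curves \cite{Ho}.
\end{itemize}
All of them are {\it space-like Zoll}, i.e.\ their space-like geodesics are closed. Nakata conjectured that this property characterizes (E1) near the model, and LeBrun and Mason characterized (E2) by the existence of a smooth conformal infinity.

These are strong conditions to impose on the solutions of an evolution equation. They leave open whether holomorphic disks describe all non-singular solutions or only a special class. In this article we show that they describe all globally hyperbolic ones. We begin with the definitions. Manifolds are connected and everything is $C^\infty$.

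\begin{Def}
An {\it Einstein-Weyl space} is an oriented and time-oriented $3$-manifold $M$ with a conformal structure $[g]$ of signature $(-++)$ and a torsion-free connection $\nabla$, such that $\nabla g=a\otimes g$ for a $1$-form $a$ and the symmetrized Ricci tensor of $\nabla$ is a multiple of $g$. It is {\it null complete} if every null geodesic of $\nabla$ is defined for all real values of its affine parameter. It is {\it globally hyperbolic} if it has a {\it Cauchy surface}, a space-like surface met exactly once by each inextendible causal curve.
\end{Def}

\begin{Def}[\cite{LM09}]
An Einstein-Weyl space is {\it conformally compact} if, for some $g\in[g]$, it is the interior of a compact Lorentzian manifold with non-degenerate boundary, and, for a boundary defining function $u$, the form $a-2u^{-1}du$ is smooth up to the boundary, where its differential restricts to zero.
\end{Def}

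We use the result of LeBrun and Mason in the following form. The null completeness is shown in the proof of their Lemma 1.

\begin{Thm}[\cite{LM09}]\label{thm:LM}
Let $N\subset\CP^1\times\CP^1$ be the graph of an orientation-reversing diffeomorphism $\psi$. The holomorphic disks with boundary on $N$, in the relative homology class of a factor, form a manifold $M_\psi\cong S^2\times\R$. It carries an Einstein-Weyl structure in which a time-like geodesic consists of the disks through a point off $N$, and a null geodesic consists of the disks whose boundaries pass through a point of $N$ in a given direction. This structure is globally hyperbolic, conformally compact, null complete and space-like Zoll.

Every globally hyperbolic conformally compact Einstein-Weyl space is isomorphic to some $M_\psi$, and $\psi$ is unique up to M\"obius transformations of its domain and range.
\end{Thm}

Our main theorem replaces the hypothesis at infinity by the absence of singularities.

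\begin{Thm}\label{thm:main}
Let $M$ be a null complete Einstein-Weyl space with a compact Cauchy surface $\Sigma$.
\begin{enumerate}
\item If $\Sigma$ is a sphere, then $M\cong M_\psi$ for an orientation-reversing diffeomorphism $\psi$ of $\CP^1$. In particular $M$ is conformally compact and space-like Zoll.
\item Otherwise $\Sigma$ is a torus.
\end{enumerate}
Hence there is a natural one-to-one correspondence between
\begin{itemize}
\item isomorphism classes of null complete Einstein-Weyl spaces with Cauchy surface $S^2$, and
\item orientation-reversing diffeomorphisms of $\CP^1$, modulo M\"obius transformations on both sides.
\end{itemize}
\end{Thm}

The torus does occur, with infinitely many non-flat structures (Remark \ref{rem:torus}). We do not classify these.

LeBrun and Mason observed in \cite{LM10} that a Zoll surface can be regarded as time-symmetric Cauchy data for the Einstein-Weyl equations, and they proposed a direct study of this initial value problem. It turns out that the Zoll property is forced by the evolution.

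\begin{Cor}\label{cor:zoll}
In Theorem \ref{thm:main}, suppose that $\Sigma$ is totally geodesic, and that its induced conformal structure and connection are those of a Riemannian metric $h$. Then either $h$ is flat, or $\Sigma$ is a sphere and all geodesics of $h$ are simple closed curves.
\end{Cor}

Thus a metric on $S^2$ which is not Zoll has no null complete globally hyperbolic development, however close it is to the round one.

The proof starts from the fact that null geodesics have no conjugate points, which is also used in \cite[Lemma 1]{LM09}. It implies that a totally geodesic null surface is a limit of past light cones and also of future light cones, as in Galloway's null splitting theorem \cite{G}. That theorem needs an achronal null geodesic, while our cones are at first only immersed. We glue the immersed limits together and show that the result covers $\Sigma$. On $S^2$ this makes the twistor space compact. Completeness is then used a second time, to show that the real locus is transverse to both rulings of the twistor space. The second part of Theorem \ref{thm:main} adapts Penrose's argument \cite{P} and its rigidity version \cite{GL} to Weyl connections. For Lorentzian $3$-metrics obeying an energy condition, related rigidity results are proved in \cite{GLO}.

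The paper is organized as follows. In Section \ref{sec:fronts} we describe null surfaces and light cones by curves on $\Sigma$. Section \ref{sec:short} compares the distant past with the distant future, and the gluing is carried out in Section \ref{sec:limits}. For $\Sigma=S^2$, the twistor space is constructed in Section \ref{sec:fibration} and identified in Section \ref{sec:scattering}. Section \ref{sec:genus} treats positive genus.

\section{Null surfaces and wave fronts}\label{sec:fronts}

From now on $M$ is as in Theorem \ref{thm:main}. Fix $g\in[g]$. By \cite{BS} we may write $M=\Sigma\times\R$, where $\del_t$ is future time-like, each $\Sigma_t=\Sigma\times\{t\}$ is a Cauchy surface, and $\Sigma_0=\Sigma$. As usual $I^\pm$ and $J^\pm$ denote chronological and causal futures and pasts.

Let $U$ be the unit tangent bundle of the oriented surface $\Sigma$. For $v\in U$ let $\nu\in U$ be the normal vector on the left of $v$, and $n$ the future unit normal of $\Sigma$. Let $\gamma_v(s)$, $s\in\R$, be the $\nabla$-geodesic with initial velocity $n+\nu$. This identifies $U$ with the space of null geodesics. Reversing the orientations of both time and $\Sigma$ preserves this identification and exchanges left with right. We call this operation {\it time reversal}.

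Let $J$ be the variation field of a family of affinely parametrized null geodesics with velocity $k$. Since $g(k,k)=0$ we have $g(\nabla_Jk,k)=0$, so
\begin{equation}\label{eq:sign}
\frac{d}{ds}g(J,k)=a(k)\,g(J,k).
\end{equation}
Hence the sign of $g(J,k)$ is constant. The curvature of $\nabla$ takes values in the conformal Lie algebra, so the endomorphism $R(\cdot,k)k$ maps $TM$ into $k^\perp$. It also kills $k$. Its eigenvalue on $k^\perp/\R k$ is therefore its trace, which vanishes by the Einstein-Weyl equation. If $g(J,k)=0$, the Jacobi equation now gives
\begin{equation}\label{eq:jacobi}
J\equiv(c_0+c_1s)\,w \mod k,
\end{equation}
where $w$ is a parallel space-like section of $k^\perp$.

Let $\alpha$ be a unit speed curve in $\Sigma$ with geodesic curvature $\kappa$, counted positively to the left. For the family $\gamma_{\alpha'}$ we take $w(0)=v=\alpha'$ and find $c_0=1$ and
\begin{equation}\label{eq:lambda}
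c_1=g(\nabla_v(n+\nu),v)=\lambda(v)-\kappa,\qquad
\lambda(v):=g(\nabla^g_vn,v)-\tfrac12a(n+\nu).
\end{equation}
Here $\nabla^g$ is the Levi-Civita connection of $g$.

\begin{Def}
A {\it trace} is a maximal unit speed curve in $\Sigma$ satisfying $\kappa=\lambda$. The trace with initial vector $v$ is denoted by $\tau_v:\R\to\Sigma$.
\end{Def}

Traces are oriented curves. Their tangent lifts are the orbits of a vector field $X$ on $U$. We denote the generator of the fiber rotations of $U$ by $V$. By (\ref{eq:jacobi}) and (\ref{eq:lambda}), the geodesics $\gamma_{\alpha'}$ sweep out an immersed totally geodesic null surface exactly when $\alpha$ is a trace. Consequently such a surface meets each $\Sigma_t$ in a trace of $\Sigma_t$.

For $x\in M$ let $\Lambda_x=\{v\in U\mid x\in\gamma_v\}$. For fixed $t$, the circles $\Lambda_x$ with $x\in\Sigma_t$ are the fibers of the submersion $v\mapsto x(v,t):=\gamma_v\cap\Sigma_t$. For $x\notin\Sigma$, the projection $W_x$ of $\Lambda_x$ to $\Sigma$ is called the {\it front} of $x$.

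\begin{Lem}\label{lem:front}
\begin{enumerate}
\item $W_x$ is an immersed closed curve with tangent lift $\Lambda_x$. If $x=\gamma_v(s)$, its curvature at $v$ is $\lambda(v)+1/s$.
\item If $x$ moves with velocity $Y$, the normal velocity of $W_x$ toward its left is a positive multiple of $g(Y,k)$, where $k$ is the corresponding future null vector at $x$.
\item As $u\to v$ and $|t|\to\infty$, the front of $x(u,t)$, parametrized by arc length starting from $u$, converges to $\tau_v$ in $C^2$ on compact intervals.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $x=\gamma_v(s_0)$ and vary the null direction at $x$. By (\ref{eq:jacobi}), $J\equiv c(1-s/s_0)w$ with $c\neq0$. Thus $J(0)=cv$, and (\ref{eq:lambda}) gives {\it 1}. Statement {\it 2} follows from (\ref{eq:sign}). By completeness, $t(\gamma_v(s))$ is defined and bounded on $U\times[-R,R]$ for each $R$. Hence $|s|\to\infty$ uniformly as $|t|\to\infty$. So the circles $\Lambda_x$ are integral curves of vector fields $X+s^{-1}V$ which converge uniformly to $X$, and {\it 3} follows from Gronwall's inequality.
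\end{proof}

\section{Fronts of bounded length}\label{sec:short}

Let $\ell(v,t)$ be the length of the front of $x(v,t)$. It is continuous for $t\ne0$.

\begin{Def}
A vector $v\in U$ is {\it short} if $\ell(v_n,t_n)$ is bounded for some sequences $v_n\to v$ and $|t_n|\to\infty$.
\end{Def}

In this section we show that a length bound in one time direction implies the same bound in the other. The vector fields $X+s^{-1}V$ are only known to converge in $C^0$, so we cannot compare their linearized flows directly. We use instead a mean value property of simple arcs. This way of passing from the rotation of chords to that of tangent vectors is taken from surface dynamics \cite{BR,F}.

\begin{Lem}\label{lem:chord}
If $A:[0,1]\to\R^2$ is a smooth embedding, then $A'(b)$ is a positive multiple of $A(1)-A(0)$ for some $b$.
\end{Lem}
\begin{proof}
Let $A=(A_1,A_2)$ run from $(0,0)$ to $(1,0)$, and suppose that the claim fails. Put $E=A_2^{-1}(0)$. At non-isolated points of $E$ we have $A_2'=0$, so $A_1'<0$. Let $(b,c)$ be a component of $[0,1]\setminus E$. The arc $A([b,c])$ and its chord form a Jordan curve. If $A_1(c)>A_1(b)$, the orientation of this curve shows that $A'$ is a positive multiple of $(1,0)$ at a point where $|A_2|$ is largest. Hence $A_1(c)<A_1(b)$. Summing up, we get $\int_0^1A_1'\le0$, a contradiction.
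\end{proof}

\begin{Lem}\label{lem:turn}
Suppose that a non-zero solution of the linearized trace equation along $\tau_v$ vanishes at $0$ and at $\sigma_0>0$, with derivatives of the same sign. Let $\e>0$. Then, whenever $|t|$ is large enough, there is $u\in U$ within $\e$ of $v$ such that $\ell(u,t)\le\sigma_0+\e$.
\end{Lem}
\begin{proof}
Use Fermi coordinates $(\sigma,y)$ on an immersed strip along $\tau_v$. Let $u_b$ be the unit vector at $\tau_v(0)$ with slope $b$. For small $b$ and large $|t|$, the front of $x(u_b,t)$ is a graph $y=y_t(\sigma,b)$ over $0\le\sigma\le\sigma_0+1$.

Fix a small $b_0>0$. By hypothesis, the trace of $u_{b_0}$ crosses $y=0$ with positive slope near $\sigma_0$. So for large $|t|$ the function $y_t(\cdot,b_0)-y_t(\cdot,0)$ has a zero $\sigma_1$ near $\sigma_0$ with positive derivative. The arc
$$ b\longmapsto (y_t,\del_\sigma y_t)(\sigma_1,b),\qquad 0\le b\le b_0, $$
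is embedded, because the circles $\Lambda_x$ with $x\in\Sigma_t$ foliate $U$. By Lemma \ref{lem:chord} there is $b$ such that $\del_by_t(\cdot,b)$ vanishes at $\sigma_1$ with positive derivative. The same is true at $\sigma=0$.

By Lemma \ref{lem:front}, $\del_by_t$ is a positive multiple of $g(Y,k)$, where $Y=\del_bx(u_b,t)$ is tangent to $\Sigma_t$. Since $Y$ is space-like, $g(Y,k)$ has exactly two zeros on the circle of null directions, with derivatives of opposite signs. Hence the front is traversed a positive whole number of times between $\sigma=0$ and $\sigma=\sigma_1$.
\end{proof}

\begin{Prop}\label{prop:short}
If $v$ is short, then $\ell(u,t)$ has a finite limit $\ell(v)$ as $u\to v$ and $|t|\to\infty$, and $\ell(v)$ is a period of $\tau_v$.
\end{Prop}
\begin{proof}
By time reversal we may assume that $\ell(v_n,t_n)\to\ell_+<\infty$ with $t_n\to+\infty$. Consider the set of limit values of $\ell(u,t)$ in $[0,\infty]$ as $u\to v$ and $t\to+\infty$. It is connected, since $\ell$ is continuous. It does not contain $0$, since the fronts have bounded curvature. Its finite elements are periods of $\tau_v$ by Lemma \ref{lem:front}. Hence it is the single point $\ell_+$.

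It follows that, as $u\to v$, the trace $\tau_u$ is closed and has a period tending to $\ell_+$. So every solution of the linearized equation along $\tau_v$ has period $\ell_+$. Lemma \ref{lem:turn} now gives a limit value $\ell_-\le\ell_+$ as $u\to v$ and $t\to-\infty$. Repeating the argument with time reversed, we see that $\ell_-$ is the only such limit value and that $\ell_+\le\ell_-$.
\end{proof}

\section{Limits of light cones}\label{sec:limits}

Let $c:[0,\infty)\to M$ be a time-like curve with $c(r)\in\Sigma_r$. Let $\cK$ be the set of triples $(r,k,t)$, where $0\le t\le r$ and $k$ is a null direction at $c(r)$, and where all $k$ are identified when $t=r$. Define $\Phi(r,k,t)\in\Sigma_t$ to be the point on the null geodesic through $c(r)$ in the direction $k$.

The map $\Phi:\cK\to\Sigma\times[0,\infty)$ is a local homeomorphism. For $t<r$ this follows from Lemma \ref{lem:front}, applied to $\Sigma_t$, since $g(c',k)<0$. Near $t=r$ it holds because each point close to $c$, and not on it, lies on exactly one short past-directed null geodesic from $c$. We pull back the smooth structure and the metric to $\cK$.

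The slice $t=0$ of $\cK$ is a plane $D^\circ$ with a local isometry $\varphi:D^\circ\to\Sigma$. It is exhausted by closed disks $D_r$, where $\del D_r$ maps to $W_{c(r)}$ and $D_r$ lies on its left.

\begin{Lem}\label{lem:delta}
There is $\delta>0$, independent of $c$ and of $r\ge1$, with the following property. For each open $\delta$-ball $B\subset\Sigma$, every component of $\varphi^{-1}(B)\cap D_r$ is mapped homeomorphically either onto $B$, or onto the part of $B$ lying on or to the left of a single arc of $W_{c(r)}$.
\end{Lem}
\begin{proof}
The level sets of $r$ in $\cK$ are past light cones. So $r$ does not increase along past-directed causal curves, and it strictly decreases along time-like ones. Its sublevel sets are compact. Hence past-directed causal curves in $M$ can be lifted from any initial point of $\cK$ down to $t=0$.

Fix $t_0\in(0,1)$ so small that the past-directed causal geodesics from any $y\in\Sigma_{t_0}$ reach $\Sigma$ within a normal neighborhood of $y$. Their end points fill an embedded disk $Q_y$ bounded by $W_y$. By compactness there is $\delta_0>0$ such that the inner normal segments of length $\delta_0$ from $\del Q_y$ lie in $\Int Q_y$, apart from their initial points.

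Let $z=(r,k,0)\in\del D_r$ and $y=\Phi(r,k,t_0)$. Lifting the causal geodesics from $y$, we obtain a continuous lift of $Q_y$ into $D_r$ which contains $z$ and takes $\Int Q_y$ into $\Int D_r$. The fronts $W_y$ and $W_{c(r)}$ have the same tangent vector at $\varphi(z)$. Hence the inner normal segment of length $\delta_0$ from $z$ stays in $\Int D_r$.

The fronts with $r\geq1$ have uniformly bounded curvature. If $\delta$ is small enough and $\varphi(z)\in B$, the arc of the front through $\varphi(z)$ therefore cuts $B$ in two, and the left part is simply covered by such normal segments. This part then lifts to an open and closed subset of $\varphi^{-1}(B)\cap D_r$. A component which misses $\del D_r$ is a covering space of $B$, so it maps homeomorphically onto $B$.
\end{proof}

We call the metric completion $D$ of $D^\circ$ a {\it left piece}. {\it Right pieces} are defined by time reversal, and we choose one $\delta$ for both kinds.

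\begin{Lem}\label{lem:piece}
\begin{enumerate}
\item $D$ is a simply connected surface with possibly empty boundary. Each boundary component is mapped along a trace, with $D$ on its left. Lemma \ref{lem:delta} holds for $D$, with traces in place of fronts.
\item Suppose that $v\in U$ is a tangent vector of $\varphi(\del D)$. If $v$ is short, then $D$ is a closed disk and $\del D$ has length $\ell(v)$. Otherwise all boundary components of $D$ are lines.
\item Every $v\in U$ is a tangent vector of the boundary of some left piece.
\end{enumerate}
\end{Lem}
\begin{proof}
{\it 1.} A component of $\varphi^{-1}(B)$ in $D^\circ$ is an increasing union of components in the disks $D_r$. So it is embedded by $\varphi$. Either its image is $B$, or the arcs bounding these components converge monotonically to an arc across $B$. This arc belongs to a trace by Lemma \ref{lem:front}, and the completion adds exactly this arc. Finally, $D$ is simply connected because its interior is a plane.

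{\it 2.} By this local description, any compact arc of $\del D$ is the $C^1$ limit in $D$ of arcs of $\del D_r$, and only one arc of $\del D_r$ passes near each of its points. If a component of $\del D$ is a circle, then $\del D_r$ is a graph over it for large $r$. In that case $D$ is a closed disk, $v$ is short, and $\del D$ has length $\ell(v)$. Conversely, if $v$ is short, then the length of $\del D_r$ is bounded by Proposition \ref{prop:short}, so the component through $v$ is a circle.

{\it 3.} Take a path $u(\sigma)$ in $U$, $-1\le\sigma\le0$, with $u(0)=v$, whose base point moves strictly to the right of $u(\sigma)$. By (\ref{eq:sign}), the vector $J=\del_\sigma x(u(\sigma),r)$ satisfies $g(J,k)<0$, where $k=\del_rx(u(\sigma),r)$. For $c(r)=x(u(\sigma(r)),r)$ we have
$$ g(c',c')=2\sigma'g(J,k)+\sigma'^2g(J,J). $$
This is negative provided that $0<\sigma'(r)<m(r)$, for a suitable positive continuous function $m$. Choose such a function $\sigma(r)$ tending to $0$. The points of $\del D_r$ with tangent vector $u(\sigma(r))$ form a path in $D^\circ$. It eventually stays in one component of $\varphi^{-1}(B)$, where $B$ is centered at the base point of $v$. The arc added to this component has tangent vector $v$.
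\end{proof}

\begin{Prop}\label{prop:dichotomy}
\begin{enumerate}
\item If $\Sigma$ is a sphere, then every $v$ is short, and $\tau_v$ is a simple closed curve of length $\ell(v)$.
\item Otherwise no $v$ is short, and every trace in the universal cover $\tilde\Sigma$ is a properly embedded line which meets each $\delta$-ball in at most one arc.
\end{enumerate}
\end{Prop}
\begin{proof}
Given $v$, take a left piece and a right piece whose boundaries have tangent vector $v$.

Suppose that $v$ is short. Both pieces are disks with boundary $\tau_v|_{[0,\ell(v)]}$. Gluing them, we obtain a local homeomorphism $S^2\to\Sigma$. Since $\Sigma$ is orientable, this is a homeomorphism. In particular $\tau_v$ is a simple closed curve of length $\ell(v)$.

Suppose that $v$ is not short. Then the two boundary components through $v$ are lines, each parametrizing $\tau_v$, and we glue the pieces along them. Every remaining boundary component is a line whose tangent vectors are not short. So we can attach along it a new piece of the opposite kind, by Lemma \ref{lem:piece}. Repeating this indefinitely, we obtain a surface $\Sigma^*$ without boundary and a map $\Sigma^*\to\Sigma$. The pieces are simply connected and are joined along lines in the pattern of a tree. Hence $\Sigma^*$ is simply connected, and it is not compact.

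Over a $\delta$-ball $B$, a component in one piece either maps onto $B$, or maps onto one side of an arc. In the latter case the adjacent piece supplies exactly the other side. Thus $B$ is evenly covered, and $\Sigma^*=\tilde\Sigma$. So $\Sigma$ is not a sphere, and the first gluing line is a lift of $\tau_v$ with the stated properties.
\end{proof}

\section{The double fibration}\label{sec:fibration}

In this section and the next, $\Sigma$ is a sphere. By Propositions \ref{prop:short} and \ref{prop:dichotomy}, all orbits of $X$ are closed and their minimal period $\ell$ is continuous. So they are the fibers of a smooth circle bundle $\pr:U\to N$. The surface $N$ is orientable and has finite fundamental group, hence $N\cong S^2$.

Let $\GS_p$ be the null surface corresponding to $p\in N$. Proposition \ref{prop:dichotomy} applies to every $\Sigma_t$, so $\GS_p$ is an embedded cylinder meeting each $\Sigma_t$ in a Jordan curve. It separates $M$, and future time-like curves cross it in one direction only. Hence
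\begin{equation}\label{eq:achronal}
\text{no time-like curve meets $\GS_p$ twice.}
\end{equation}
The tangent line of $\Lambda_x$ at $v$, for $x=\gamma_v(s)$, is spanned by
\begin{equation}\label{eq:tangent}
V+sX.
\end{equation}
It is transverse to $X$, and $\GS_p$ has only one null geodesic through each point. Therefore $C_x=\pr(\Lambda_x)=\{p\mid x\in\GS_p\}$ is an embedded circle in $N$. By Lemma \ref{lem:front} and Proposition \ref{prop:short},
\begin{equation}\label{eq:small}
\operatorname{diam}C_x\to0\quad\text{uniformly as } |t(x)|\to\infty.
\end{equation}

Let $S(TN)$ be the bundle of oriented tangent directions of $N$. Since $X$, $V$ and $[X,V]$ are independent, the map
\begin{equation}\label{eq:STN}
U\longrightarrow S(TN),\qquad v\longmapsto[\pr_*V_v]
\end{equation}
is a local diffeomorphism. Both spaces are compact with fundamental group $\Z/2$, so it is a diffeomorphism.

We recall the distributions of \cite[Section 3]{N}. Let $\varpi:\cZ\to M$ be the $\CP^1$-bundle of complex null planes. The real null planes form a circle bundle $\cZ_\R$, which divides $\cZ$ into two conjugate disk bundles $\cZ_\pm$. The totally geodesic null surfaces lift to the leaves of a $2$-plane distribution $\cD_\R$ on $\cZ_\R$. There are an involutive complex $3$-plane distribution $\cE$ and a real line field $L\subset\cE$ on $\cZ$, both smooth, with the following properties.
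\begin{itemize}
\item $\cE$ contains the vertical $(0,1)$-vectors. Along $\cZ_\R$ it is spanned by them and $\cD_\R$.
\item Conjugation takes $\cE$ to $\overline\cE$, and $c_1(\cE)=-4$ on each fiber.
\item $\cE\cap\overline\cE=L\otimes\C$ off $\cZ_\R$, and $L\subset\cD_\R$ on $\cZ_\R$.
\item The integral curves of $L$ in $\Int\cZ_+$ and in $\cZ_\R$ are the lifts of the time-like and of the null geodesics respectively.
\end{itemize}
The next construction follows the blowing down of \cite{LM02}; see also \cite{BP} for periodic flows of the same type as $X$.

\begin{Prop}\label{prop:Z}
There are a compact complex surface $Z$, containing $N$ as a totally real submanifold, and a smooth surjection $\Gf:\cZ_+\to Z$ with $\cE=\Gf_*^{-1}(T^{0,1}Z)$. The fibers of $\Gf$ over $N$ are the leaves of $\cD_\R$, and the other fibers are the integral curves of $L$ in $\Int\cZ_+$.
\end{Prop}
\begin{proof}
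Put $\cY=\cZ_+|_\Sigma$, so that $\del\cY=U$. The involutive distribution $\cE_0=\cE\cap T_\C\cY$ is a complex structure on $\Int\cY$. Let $Z$ be the space obtained from $\cY$ by collapsing the fibers of $\pr$. We extend the complex structure across $N$.

Let $q=(q_1,q_2)$ be local coordinates on $N$, pulled back to $U$. Let $\zeta=\xi+i\eta$, $\eta\geq0$, denote a local fiber coordinate on $\cY$. By Borel's lemma and a partition of unity, $q$ extends to a $\C^2$-valued function $\omega$ such that $\del_{\bar\zeta}\omega$ is flat, i.e.\ vanishes to infinite order on $U$. Take a local frame $\del_{\bar\zeta},m$ of $\cE_0$ with $m=X$ on $U$. Then $m\omega=0$ on $U$. By involutivity, $\del_{\bar\zeta}(m\omega)$ is a multiple of $m\omega$ up to a flat term. Induction on the order of vanishing shows that $m\omega$ is flat.

We have $\omega=q+i\eta\,\del_\xi q+O(\eta^2)$. Since (\ref{eq:STN}) is a diffeomorphism,
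$$ (\Real\omega,\ \Imag\omega/|\Imag\omega|,\ |\Imag\omega|) $$
is a diffeomorphism from a neighborhood of a fiber of $\pr$ in $\cY$ onto an open subset of $\R^2\times S^1\times[0,\infty)$. Thus $\omega$ is a topological chart of $Z$ taking $N$ into $\R^2$. The inverse of $d\omega$ is $O(\eta^{-1})$, and the $(1,0)$-components of $\omega_*\cE_0$ are flat. Hence $\omega_*\cE_0$ is the graph of a map $T^{0,1}\C^2\to T^{1,0}\C^2$ which tends to zero with all its derivatives along $\R^2$. It extends to a smooth almost complex structure, which is integrable by continuity, and for which $\R^2$ is totally real. The Newlander-Nirenberg theorem gives holomorphic coordinates. The transition maps are continuous, and holomorphic off $N$, so they are holomorphic.

Finally, each integral curve of $L$ in $\cZ_+$ crosses $\cY$ exactly once, because $\Sigma$ is a Cauchy surface. This defines a smooth retraction $\cZ_+\to\cY$, which pulls $\cE_0$ back to $\cE$ by involutivity. We let $\Gf$ be its composition with $\cY\to Z$.
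\end{proof}

We have obtained a double fibration $M\overset{\varpi}\longleftarrow\cZ_+\overset{\Gf}\longrightarrow Z$. Each $\GD_x=\Gf(\varpi^{-1}(x))$ is an embedded holomorphic disk with
$$\GD_x\cap N=\del\GD_x=C_x.$$
The interiors of $\GD_x$ and $\GD_y$ meet if and only if $x$ and $y$ lie on a common time-like geodesic.

\section{Construction of the scattering map}\label{sec:scattering}

For large $|t(x)|$, the curve $C_x$ bounds a small closed disk $B_x\subset N$ by (\ref{eq:small}). Let $e^+$ and $e^-$ be the homology classes of the spheres $\GD_x\cup B_x$ for $t(x)\gg0$ and $t(x)\ll0$ respectively.

\begin{Prop}\label{prop:quadric}
$Z\cong\CP^1\times\CP^1$, and $e^\pm$ are the classes of the two factors.
\end{Prop}
\begin{proof}
Choose $x,y\in\Sigma_t$ with $|t|$ large and $B_x\cap B_y=\emptyset$. The two spheres are then disjoint, so $(e^\pm)^2=0$. A compact complex curve $C\subset Z$ cannot contain $N$, so we can choose $B_x$ disjoint from $C$. By positivity of intersections, $e^\pm\cdot C\ge0$.

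The map $\Gf_*$ identifies $T_\C\cZ/\cE$ over $\cZ_+$ with $T^{1,0}Z$, and its real part over $\cZ_\R$ with $TN$. This bundle has degree $4$ on a fiber of $\cZ$. So $\GD_x$ has Maslov index $4$, and $c_1(Z)\cdot e^\pm=2$.

Next let $c$ be a maximal time-like geodesic, parametrized by $t$. The circles $C_{c(r)}$ are pairwise disjoint by (\ref{eq:achronal}). So the annulus between $C_{c(-t)}$ and $C_{c(t)}$ contains the fixed curve $C_{c(0)}$. For large $t$ the small disks $B_{c(\pm t)}$ therefore cannot be nested, and they are disjoint. The disks $\GD_{c(\pm t)}$ meet at the point corresponding to $c$. Hence $e^+\cdot e^->0$.

The complement $Z\setminus N$ is an open disk bundle over $S^2$, so $Z$ is simply connected with Euler number $4$. There is no pluricanonical divisor, since it would have negative intersection with $e^+$. By the Enriques-Kodaira classification \cite{BHPV}, a simply connected surface with vanishing plurigenera is rational. Thus $Z$ is a Hirzebruch surface $\mathbb F_n$. For $n>0$, every nef class of square zero is a multiple of the fiber, contrary to $e^+\cdot e^->0$. So $n=0$. The relations above now show that $e^\pm$ are the classes of the factors.
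\end{proof}

Let $\pi_\pm:Z\to\CP^1$ be the projection whose fibers have class $e^\pm$.

\begin{Lem}\label{lem:avoid}
Let $x'\in J^+(x)$, and suppose that $\pi_+$ is not constant on $\GD_{x'}$. Then $\pi_+(C_x)$ and $\pi_+(\Int\GD_{x'})$ are disjoint.
\end{Lem}
\begin{proof}
Suppose that $\pi_+(p)=\pi_+(z)$ with $p\in C_x$ and $z\in\Int\GD_{x'}$. Since $z\ne p$, we have $\pi_-(z)\ne\pi_-(p)$. Choose $y_n\in\GS_p$ with $t(y_n)\to+\infty$, so that $B_{y_n}$ shrinks to $p$. On the sphere $\GD_{y_n}\cup B_{y_n}$ the maps $\pi_+$ and $\pi_-$ have degrees $0$ and $1$. By positivity of intersections, $\pi_+(\GD_{y_n})\subset\pi_+(B_{y_n})$, and over the complement of $\pi_-(B_{y_n})$ the disk $\GD_{y_n}$ is a holomorphic graph $\pi_+=f_n\circ\pi_-$. In particular $f_n\to\pi_+(p)$ uniformly near $\pi_-(z)$.

By Hurwitz's theorem, $\pi_+-f_n\circ\pi_-$ has a zero on $\GD_{x'}$ near $z$ for large $n$. So the interiors of $\GD_{x'}$ and $\GD_{y_n}$ meet, and $y_n\in I^+(x')\subset I^+(x)$. Since $x,y_n\in\GS_p$, this contradicts (\ref{eq:achronal}).
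\end{proof}

The following step uses that the parameter $s$ in (\ref{eq:tangent}) takes all real values.

\begin{Prop}\label{prop:graph}
$N$ is the graph of an orientation-reversing diffeomorphism $\psi$.
\end{Prop}
\begin{proof}
Suppose that $p$ is a critical point of $\pi_+|_N$. Choose an affine coordinate on $\CP^1$ with $\pi_+(p)=0$, and coordinates $(q_1,q_2)$ on $N$ centered at $p$ with $\del_1\pi_+(p)=0$. Since $N$ is totally real, $A_1=\del_2\pi_+(p)$ is not zero.

Let $v\in U$ correspond to the direction $\del_1$ at $p$ under (\ref{eq:STN}). For $x\in\gamma_v$, the curve $C_x$ has the form $q_2=c(x)q_1^2+O(q_1^3)$ near $p$. The map (\ref{eq:STN}) takes $\Lambda_x$ to the tangent lift of $C_x$, and takes $X$ to a vertical vector. By (\ref{eq:tangent}), $c(\gamma_v(s))$ is therefore a non-constant affine function of $s$. On $C_x$ we have
$$ \pi_+=A(x)\,q_1^2+O(q_1^3),\qquad A(x)=\tfrac12\del_1^2\pi_+(p)+c(x)A_1. $$
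Take $x=\gamma_v(-s)$ and $x'=\gamma_v(s)$ with $s$ large. Then $A(x)$ and $A(x')$ are non-zero and point in nearly opposite directions.

Parametrize $\GD_{x'}$ near $p$ by a coordinate $\zeta$ in the upper half plane. After scaling $\zeta$, we have $\pi_+=A(x')\zeta^2+O(|\zeta|^3)$. By Rouch\'e's theorem, $\pi_+(\Int\GD_{x'})$ contains all sufficiently small non-zero numbers outside any fixed sector around the ray $\R_+A(x')$. So it contains points of $\pi_+(C_x)$. This contradicts Lemma \ref{lem:avoid}.

Thus $\pi_+|_N$ is a local diffeomorphism of spheres, hence a diffeomorphism. By time reversal so is $\pi_-|_N$, and $N$ is the graph of a diffeomorphism $\psi$. As $N$ is totally real, $2\deg\psi=N\cdot N=-\chi(N)=-2$.
\end{proof}

\begin{Prop}\label{prop:iso}
The map $j:x\mapsto\GD_x$ is an isomorphism from $M$ onto $M_\psi$.
\end{Prop}
\begin{proof}
The relative class of $\GD_x$ is independent of $x$ and is that of $e^+$. So $j$ is a smooth map into $M_\psi$. A non-zero vector $Y\in T_xM$ is transverse to some $\GS_p$ with $p\in C_x$, so it moves $C_x$ in the normal direction at $p$. Hence $j$ is a local diffeomorphism. It is proper by (\ref{eq:small}), and $M_\psi$ is simply connected, so $j$ is a diffeomorphism.

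By the description in Theorem \ref{thm:LM}, $j$ maps null geodesics to null geodesics and time-like geodesics to time-like geodesics. In particular it is conformal. The two Weyl connections then differ by a tensor
$$ (Y,Y')\longmapsto b(Y)Y'+b(Y')Y-g(Y,Y')b^\sharp. $$
Since the time-like geodesics agree, $b^\sharp$ is proportional to every time-like vector. Hence $b=0$.
\end{proof}

\section{Cauchy surfaces of positive genus}\label{sec:genus}

We now assume that $\Sigma$ is not a sphere. The first lemma is a form of Penrose's argument \cite{P}.

\begin{Lem}\label{lem:penrose}
Let $\alpha\subset\Sigma$ be a non-contractible simple closed curve, smooth except for at most one corner or cusp. Suppose that $\kappa\ge\lambda$ and that the angle on the right of $\alpha$ at the singular point, if there is one, exceeds $\pi$. Then $\alpha$ is a smooth closed trace. The same holds with $\kappa\le\lambda$ and the angle on the left.
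\end{Lem}
\begin{proof}
Lift $\alpha$ to the annular cover $\Sigma'$ which it determines, and work in $\Sigma'\times\R$. Let $K\subset\Sigma'$ be the closed region on its right. Then $J^+(K)=(K\times[0,\infty))\cup J^+(\alpha)$. The set $J^+(\alpha)$ is closed with compact slices, while the region on the left of $\alpha$ is unbounded. So for each $t>0$ there is a point of $J^+(K)\setminus I^+(K)$ at time $t$. It lies on a null geodesic from $\alpha$ which avoids $I^+(K)$. Letting $t\to\infty$, we obtain a vector $v$ based on $\alpha$ such that $\gamma_v([0,\infty))$ avoids $I^+(K)$.

For $x$ on this ray, $J^-(x)$ does not meet $\Int K$. Applied to the small disk $Q_x$ of Lemma \ref{lem:delta}, this shows that $v$ is based at a smooth point of $\alpha$ and is its tangent vector there. Applied to the fronts as $t(x)\to\infty$, it shows that $\tau_v$ avoids $\Int K$. Thus $\tau_v$ touches $\alpha$ from the left. Since $\kappa\ge\lambda$ on $\alpha$, the strong maximum principle makes the two curves coincide as long as $\alpha$ is smooth. At a singular point $\tau_v$ would continue into $\Int K$. So there is none, and $\alpha=\tau_v$. The other case follows by time reversal.
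\end{proof}

\begin{Lem}\label{lem:simple}
Every trace in $\Sigma$ is injective or is a simple closed curve.
\end{Lem}
\begin{proof}
A trace which is not injective contains a simple loop. This loop is non-contractible by Proposition \ref{prop:dichotomy}, and one of the two cases of Lemma \ref{lem:penrose} applies to it.
\end{proof}

The local deformation in the next proof is the one used for marginally trapped surfaces; cf.\ \cite{AMS,GL}.

\begin{Lem}\label{lem:torus}
If there is a closed trace $\alpha$, then $\Sigma$ is a torus.
\end{Lem}
\begin{proof}
For a small function $f$ on $\alpha$, let $\Theta(f)$ be the value of $\kappa-\lambda$ on the normal graph of $f$. The linearization of $\Theta$ at $0$ is a second order elliptic operator on the circle. By the Krein-Rutman theorem it has a simple real eigenvalue $\mu$ for which both it and its adjoint have positive eigenfunctions. Let $\phi$ be the former. If $\mu\ne0$, then $\Theta(\e\phi)$ has no zeros for small $\e\neq 0$, contrary to Lemma \ref{lem:penrose}. So $\mu=0$, and
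$$ C^2(\alpha)\times\R\to C^0(\alpha)\times\R,\qquad (f,b)\mapsto\Bigl(\Theta(f)-b,\ \int f\Bigr) $$
has invertible derivative at the origin. We obtain functions $f_\e=\e\phi+o(\e)$ with $\Theta(f_\e)$ constant. The constant is zero by Lemma \ref{lem:penrose}. Hence every closed trace can be pushed to its left through closed traces.

Consider all closed traces $\beta$, disjoint from $\alpha$, such that $\alpha\cup\beta$ bounds an annulus $A_\beta$ lying on the left of $\alpha$ and on the right of $\beta$. We claim that their lengths are bounded. Cover $\Sigma$ by finitely many $\delta/2$-balls. Let $B'$ be one of them and $B$ the concentric $\delta$-ball. Each arc of $\beta\cap B$ which meets $B'$ has a component of $B\cap\Int A_\beta$ on its right. Different arcs give different components, as one sees by lifting $A_\beta$ to a strip in $\tilde\Sigma$ and using Proposition \ref{prop:dichotomy}. Only a bounded number of these components are adjacent to $\alpha$. Each of the others is the whole right side of its arc in $B$, so its area is bounded below. This bounds the number of arcs and proves the claim.

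Take a sequence $\beta_n$ for which the area of $A_{\beta_n}$ tends to its supremum. A subsequence converges smoothly to a closed trace $\beta$, with multiplicity one since the homotopy class of $\alpha$ is primitive. If $\beta$ were disjoint from $\alpha$, we could push it to the left and increase the area. So $\beta$ is tangent to $\alpha$. Near a point of contact, the thin region between $\alpha$ and $\beta_n$ lies either inside or outside $A_{\beta_n}$. In both cases it is on the left of one curve and on the right of the other. Hence $\alpha$ and $\beta$ have the same oriented tangent, and $\beta=\alpha$. Thus $\beta_n$ is a graph over $\alpha$. The thin annulus between them is not $A_{\beta_n}$, whose area does not tend to zero. So $\Sigma$ is a union of two annuli along their boundaries.
\end{proof}

\begin{Prop}\label{prop:genus}
$\Sigma$ is a torus.
\end{Prop}
\begin{proof}
Suppose that the genus is at least two. By Lemma \ref{lem:torus} it is enough to find a closed trace. Identify $\tilde\Sigma$ with the hyperbolic plane by an auxiliary metric, and let $G$ be the deck group.

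The fronts in $\tilde\Sigma$ have unbounded diameters, by Lemma \ref{lem:front} and Proposition \ref{prop:dichotomy}. Enclose each of a sequence of larger and larger fronts in a hyperbolic ball which it touches, and move the point of contact into a fixed compact set by $G$. In the limit we obtain a trace $T$ contained in a closed horoball, with center $\xi$ say. The complement of the horoball is connected, so one side of $T$ lies entirely in the horoball.

By Lemma \ref{lem:simple}, two translates of a trace are equal or disjoint. If they are disjoint and have sufficiently close tangent vectors, then they are {\it nested}: the left side of one contains that of the other. This is because each meets a $\delta$-ball in only one arc. Horoballs with different centers have bounded intersection. Hence translates of $T$ with close tangent vectors have the same center.

The closure in $U$ of the orbit defined by $T$ contains a recurrent vector. Let $u$ be a lift of it, and $S\subset\tilde\Sigma$ the trace of $u$. Then $S$ is a limit of translates of $T$. All translates of $T$ with a tangent vector near $u$ have one center $\xi_0$. If $\phi\in G$ and $\phi S$ has a tangent vector near $u$, approximation of $S$ therefore gives $\phi\xi_0=\xi_0$. The stabilizer of $\xi_0$ is cyclic; let $\phi$ now denote a generator. Since $u$ is recurrent and $S$ is proper, there are integers $k_j$ with $|k_j|\to\infty$ such that tangent vectors of $\phi^{k_j}S$ converge to $u$.

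Suppose that all $\phi^{k_j}S$ differ from $S$. Passing to a subsequence and inverting $\phi$ if necessary, we may assume that $0<k_1<k_2<\cdots$, and that all these translates are nested and lie on the same side $\Omega$ of $S$. For large $j$ we have
$$ \phi^{k_1}\Omega\subsetneq\phi^{k_j}\Omega\subsetneq\Omega. $$
So a positive power $\phi^{k_1}$ and a negative power $\phi^{k_1-k_j}$ both map $\Omega$ strictly into itself, which is impossible. Hence $S$ is invariant under a non-trivial element of $G$, and it projects to a closed trace.
\end{proof}

Theorem \ref{thm:main} follows from Propositions \ref{prop:iso} and \ref{prop:genus}, together with Theorem \ref{thm:LM}.

\begin{proof}[Proof of Corollary \ref{cor:zoll}]
A trace is now the transverse intersection of two totally geodesic surfaces, so the traces are the geodesics of $h$. If $\Sigma$ is a sphere, we apply Proposition \ref{prop:dichotomy}. Otherwise $\Sigma$ is a torus. Suppose that $h$ has conjugate points. By Poincar\'e recurrence, some geodesic ray contains infinitely many disjoint segments with conjugate end points. By Sturm's theorem, the normal Jacobi field vanishing at its origin has infinitely many zeros. Lemma \ref{lem:turn} then produces a short vector, contrary to Proposition \ref{prop:dichotomy}. So $h$ is a metric on the torus without conjugate points, and it is flat by Hopf's theorem \cite{Hopf}.
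\end{proof}

\begin{Rem}\label{rem:torus}
For general data the torus case need not be flat. Let $\mu(u)$ be any function of period one, and put
$$ g=(dx+\mu\,dy)^2-4\,du\,dy,\qquad a=\mu'\,(dx+\mu\,dy). $$
This is an Einstein-Weyl structure of the hyper-CR form given in \cite{D}, and $da\ne0$ unless $\mu$ is constant. On the quotient by the translations $(1,0,0)$ and $(0,-1,1)$ of $(x,y,u)$, the level sets of $u+y$ are Cauchy tori. Along a null geodesic of $g$ the momenta $p_x,p_y$ are constant and $p_u$ grows at most exponentially, so its $g$-affine parameter $\sigma$ is complete. The function $P=p_y-\mu p_x$ is bounded and satisfies $2\dot P=a(\dot\gamma)P$. If $P\neq0$, a $\nabla$-affine parameter is therefore given by $ds=P^{-2}d\sigma$. If $P=0$, then $a(\dot\gamma)=0$ and we may take $s=\sigma$. Hence all these structures are null complete.
\end{Rem}

\end{document}
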